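\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Minmax Length Triangulations and Planar Rips Persistence\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{minmax length triangulation} of a set $S$ of $n$ sites in the plane is a triangulation of $S$ whose longest edge is as short as possible. Edelsbrunner and Tan showed in 1991 how to find one in $O(n^2)$ time, and to our knowledge this bound has not been improved since.

We give an algorithm with expected running time $O(n\log^3 n)$ for sites in general position. The optimal length alone can be found in $O(n\log^2 n)$ expected time, and so can the exact degree-one persistence barcode of the Vietoris--Rips filtration of $S$. Both problems are reduced to finding a shortest triangle that encloses a given point. We solve this problem in $O(n\log n)$ expected time by batched range searching in a disk graph, and we locate the right points by a binary search in the Voronoi diagram.
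\end{abstract}

\section{Introduction}

How short can the longest edge be in a triangulation of $n$ given points in the plane? Edge length is one of the most natural measures for the quality of a mesh, but it is difficult to optimize. The Delaunay triangulation maximizes the smallest angle and can be found in $O(n\log n)$ time~\cite{BCKO}, yet it need not minimize the longest edge. Minimizing the total edge length is NP-hard~\cite{MR}, and so is maximizing the shortest edge~\cite{FHHST}. For the longest edge, Edelsbrunner and Tan~\cite{ET} gave an $O(n^2)$ time algorithm in 1991. They showed that some optimal triangulation contains the relative neighborhood graph, and that each bounded face of this graph is governed by one special diagonal. There may be quadratically many candidates for this diagonal. As far as we know, it has remained open whether the problem can be solved in subquadratic time.

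The same diagonals appear in topological data analysis. The \emph{Rips complex} of a point set at scale $\lambda$ is the clique complex of the unit disk graph that joins points at distance at most $\lambda$. Its degree-one \emph{persistence barcode} records the scales at which holes appear and disappear~\cite{EH}. The barcode can be approximated with a filtration of linear size~\cite{Sheehy}. For planar point sets, Chambers, Erickson, and Worah~\cite{CEW} find the holes at a single scale in $O(m\log n)$ time, where $m$ is the possibly quadratic number of edges. Koyama et al.~\cite{KMRT} reduce the number of relevant triangles to $O(n^2)$, and Cl\'emot, Digne, and Tierny~\cite{CDT} obtain the barcode from the relative neighborhood graph and a minmax length triangulation. We know of no subquadratic bound for the exact barcode.

Our approach comes from the work of Kaplan, Klost, Mulzer, Roditty, Seiferth, and Sharir~\cite{KKMRSS} on short cycles in disk graphs and transmission graphs (see also Chan~\cite{Chan23}). Their key idea is that crossing edges in a disk graph force a triangle. A question about a dense graph therefore splits into a question about a plane graph and a search for a shortest triangle. They do this search without listing the edges, using Chan's optimization technique~\cite{Chan99} and, for transmission graphs, batched range searching in unions of disks.

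We apply this plan to triangulations. The plane graph is the relative neighborhood graph. We show that each of its bounded faces contains a Voronoi vertex $o$ such that the special diagonal is the longest side of a shortest triangle around $o$. For any given point, we can find such a triangle in $O(n\log n)$ expected time. If we try the wrong Voronoi vertex, the triangle tells us in which direction to continue. Thus all special diagonals, the optimal length, and the barcode can be found in $O(n\log^2 n)$ expected time. With a data structure for searching in lunes, we get the triangulation itself in $O(n\log^3 n)$ expected time.

Lemmas~\ref{lem:apex}--\ref{lem:critical} are variants of structural results of Edelsbrunner and Tan, and we prove them in the form that we need. We also rely on a theorem of Chambers, de Silva, Erickson, and Ghrist~\cite{CSEG}, which is the topological form of the fact that crossings force triangles.

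We work on the real RAM, with a set $S\subset\R^2$ of $n\ge 3$ \emph{sites} in general position: no three sites are collinear, no four are cocircular, all distances are distinct, and the circumcenter of any three sites is generic. Here, a point is \emph{generic} if it lies on no line through two sites. All triangles have sites as their vertices, and the \emph{length} of a triangle is the length of its longest side.

\section{Triangulating the Faces of the Relative Neighborhood Graph}

The \emph{lune} $\Lambda(pq)$ of two sites $p,q$ is the set of points at distance less than $|pq|$ from both $p$ and $q$. We consider pairs as directed, so a lune has a \emph{left half} and a \emph{right half}. We will use three elementary facts.
\begin{description}
\item[(F1)] If the segments $ab$ and $cd$ meet, then $|ac|+|bd|\le |ab|+|cd|$.
\item[(F2)] If $z$ lies on the segment between two sites $b,c$, and $w$ is a site nearest to $z$, then $w\in\{b,c\}$ or $w\in\Lambda(bc)$.
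\item[(F3)] Two sites in the same half of $\Lambda(pq)$ have distance less than $|pq|$.
\end{description}
The first two follow from the triangle inequality. For example, $|wb|\le|wz|+|zb|\le|cz|+|zb|=|bc|$. The third holds because each half lies in a Reuleaux triangle of width $|pq|$.

The \emph{relative neighborhood graph} $R$ joins $p$ and $q$ if $\Lambda(pq)$ contains no site. It is a connected subgraph of the Delaunay triangulation, and it can be computed in $O(n\log n)$ time~\cite{Toussaint,Supowit}. By induction on $|pq|$, any two sites $p,q$ are joined by a walk in $R$ whose edges have length at most $|pq|$.

A pair is \emph{free} if its segment crosses no edge of $R$. A triangle is \emph{free} if its interior contains no site and meets no edge of $R$. Since $R$ is connected, every face is an open disk on the sphere. A free pair $pq$ that is not in $R$ cuts its face into two parts, and we call the left one the \emph{pocket} of $pq$.

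\subsection{Clear and Critical Pairs}

A pair $pq$ is \emph{clear} if the right half of $\Lambda(pq)$ contains no site. It is \emph{critical} if both halves contain sites, and every site in one half has distance more than $|pq|$ from every site in the other half. If the left half contains sites, the \emph{apex} of $pq$ is one of them that is closest to the line $pq$.

\begin{lemma}\label{lem:apex}
Let $r$ be the apex of $pq$.
(i) If $pq$ is clear or critical, then $pr$ and $rq$ are clear.
(ii) If $pq$ is free, then the triangle $pqr$ is free.
\end{lemma}

\begin{proof}
Choose coordinates with $p=(0,0)$ and $q=(1,0)$. Then $r$ is a lowest site of $\Lambda(pq)$ above the $x$-axis, and $0<x(r)<1$.

For (i), it suffices by symmetry to consider $pr$. Suppose a site $z$ lies in the right half of $\Lambda(pr)$. Then $|pz|<|pr|<1$.

First, let $z$ be above the axis. Rotating $z$ about $p$ onto the segment $pr$ increases both its height and its distance from $q$. Hence $z$ is lower than $r$ and $|qz|<1$, contrary to the choice of $r$.

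Second, let $z$ be below the axis. The segment $rz$ meets the axis to the right of $p$ and within distance $|pr|$ of $p$, so it crosses $pq$. By (F1), $|qz|+|pr|\le|rz|+1<|pr|+1$. Thus $z$ lies in the right half of $\Lambda(pq)$, and $|rz|<1$. This is impossible if $pq$ is clear or critical.

For (ii), the triangle contains no further site, by the choice of $r$. Suppose an edge $uv$ of $R$ meets its interior. Since $uv$ does not cross $pq$, we have $r\notin\{u,v\}$, and $uv$ meets both closed sides $pr$ and $qr$. As $r\notin\Lambda(uv)$, we may assume $|rv|>|uv|$. Then (F1) gives $|pu|<|pr|$ and $|qu|<|qr|$. Hence $u\in\Lambda(pq)$. Moreover, $|y(u)|<y(r)$: this follows from the second inequality if $x(u)\le x(r)$, and from the first one otherwise. By the choice of $r$, the site $u$ lies below the axis. The part of $uv$ from $u$ to the interior of the triangle stays in the convex set $\Lambda(pq)$, so it crosses $pq$. This is a contradiction.
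\end{proof}

For a clear pair $pq$, we define a multiset $\cT(pq)$ of counterclockwise triangles. If $pq$ is an edge of $R$, then $\cT(pq)$ is empty. Otherwise $pq$ has an apex $r$, and $\cT(pq)$ consists of $pqr$ together with $\cT(pr)$ and $\cT(rq)$. The recursion is well defined, because $pr$ and $rq$ are clear and shorter than $pq$. All triangles in $\cT(pq)$ have length at most $|pq|$. The sum of their boundaries consists of $pq$ and a walk in $R$ from $q$ back to $p$.

\begin{lemma}\label{lem:pocket}
If $pq$ is clear, free, and not in $R$, then $\cT(pq)$ triangulates the pocket of $pq$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:apex}, the triangle $pqr$ is free, and $pr$ and $rq$ are clear and free. Removing the triangle from the pocket leaves the pockets of those of $pr$ and $rq$ that are not in $R$. The claim follows by induction on $|pq|$.
\end{proof}

\begin{lemma}\label{lem:critical}
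A critical pair $pq$ is free. Let $r$ be the apex of $pq$ and $s$ the apex of $qp$. Then $pqr$ and $qps$, together with $\cT(pr)$, $\cT(rq)$, $\cT(qs)$, and $\cT(sp)$, triangulate the face of $R$ that contains $pq$. The longest edge of this triangulation is $pq$.
\end{lemma}

\begin{proof}
Suppose an edge $uv$ of $R$ crosses $pq$. The convex quadrilateral $puqv$ has an angle of at least $90^\circ$. This angle is not at $p$ or $q$, since $p,q\notin\Lambda(uv)$. So we may assume that $u$ lies in $\Lambda(pq)$, and by symmetry in its left half.

The triangle $qps$ has no site in its interior. Hence $uv$ meets one of its closed sides $ps$ and $qs$, say $qs$. By (F1), $|vq|+|us|\le|uv|+|qs|$. Since $pq$ is critical, $|us|>|pq|>|qs|$, and so $|vq|<|uv|$. As $q\notin\Lambda(uv)$, it follows that $|uq|>|uv|$. Now (F1), applied to $uv$ and $pq$, gives $|vp|<|pq|$. We also have
\[
|vq|<|uv|<|uq|<|pq|.
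\]
Thus $v$ lies in the right half of $\Lambda(pq)$ and $|uv|<|pq|$, although $pq$ is critical. This shows that $pq$ is free. The remaining claims follow from Lemmas~\ref{lem:apex} and~\ref{lem:pocket}.
\end{proof}

\subsection{Triangles Around a Point}

For a generic point $o$ in the convex hull of $S$, let $\delta(o)$ be the minimum length of a triangle that contains $o$. The \emph{base} of $o$ is the pair $pq$ with $|pq|=\delta(o)$, directed so that $o$ lies to its left. The proof of the next lemma uses the connectivity of a lune, much as in~\cite{KMRT}.

\begin{lemma}\label{lem:base}
The base $pq$ of $o$ is clear or critical. It has an apex $r$, and $o$ lies in the triangle $pqr$.
\end{lemma}

\begin{proof}
Let $[abc]\in\{0,\pm1\}$ be the winding number of the closed path $abca$ around $o$. For any sites $z,z'$, we have
\begin{equation}\label{eq:tetra}
\partial(pqz-pqz')=\partial(qzz'-pzz'),
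\end{equation}
and therefore $[pqz]-[pqz']=[qzz']-[pzz']$. If $z,z'\in\Lambda(pq)$ and $|zz'|<|pq|$, the triangles $qzz'$ and $pzz'$ are too short to contain $o$, so $[pqz]=[pqz']$.

Some site $z$ in the left half has $[pqz]=1$. By (F3), all sites in the left half do, including the apex. Every site $z'$ in the right half has $[pqz']=0$. Hence $|zz'|>|pq|$ whenever $z$ and $z'$ lie in different halves.
\end{proof}

Let $X_\lambda$ be the Rips complex of $S$ at scale $\lambda$. Its \emph{shadow} $U_\lambda\subset\R^2$ is the union of the convex hulls of its simplices.

\begin{lemma}[Chambers et al.~\cite{CSEG}]\label{lem:shadow}
For a finite planar point set, the natural projection $X_\lambda\to U_\lambda$ induces a bijection on connected components and an isomorphism on their fundamental groups. In particular, it induces an isomorphism on first homology.
\end{lemma}

The next theorem replaces a search among all diagonals of a face by a search among its Voronoi vertices. Its last step moves a point away from the nearest sites, as in the flow complex~\cite{GJ}.

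\begin{theorem}\label{thm:face}
Every bounded face $F$ of $R$ contains a critical pair whose length $\lambda_F$ has the following properties.
\begin{enumerate}
\item[(i)] $F$ has a triangulation whose longest edge has length $\lambda_F$, and all edges of $R$ on the boundary of $F$ are shorter than $\lambda_F$.
\item[(ii)] $F$ contains a Voronoi vertex $o^*$ of $S$ with $\delta(o^*)=\lambda_F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\zeta_F$ be the boundary of $F$, as a $1$-cycle, and let $\beta$ be the length of the longest edge with a nonzero coefficient in $\zeta_F$. This edge lies in no triangle of $X_\beta$, so $\zeta_F$ is not a boundary in $X_\beta$. Let $\lambda_F>\beta$ be the smallest scale at which $\zeta_F$ is a boundary. Choose $\lambda<\lambda_F$ such that $X_\lambda$ contains all pairs shorter than $\lambda_F$.

The cycle $\zeta_F$ has winding number $1$ on $F$, so $F\subseteq U_{\lambda_F}$. On the other hand, $F\not\subseteq U_\lambda$. Otherwise $\zeta_F$ would be null-homologous in $U_\lambda$, and by Lemma~\ref{lem:shadow} also in $X_\lambda$. Thus $K=F\setminus U_\lambda$ is open and nonempty, and every generic point $o\in K$ has $\delta(o)=\lambda_F$.

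Let $pq$ be the base of such a point $o$, and suppose that $pq$ is clear. Take a $2$-chain in $X_{\lambda_F}$ with boundary $\zeta_F$. Its triangles of the form $pqz$ have $z$ in the left half of $\Lambda(pq)$. Their coefficients add up to zero, because $pq$ does not occur in $\zeta_F$. By~\eqref{eq:tetra} and (F3), we can replace them with shorter triangles. Then $\zeta_F$ is a boundary in $X_\lambda$, a contradiction. By Lemma~\ref{lem:base}, the pair $pq$ is therefore critical. The point $o$ lies in the free triangle formed by $pq$ and its apex, so $pq$ lies in $F$. Now (i) follows from Lemma~\ref{lem:critical}.

For (ii), we walk through $K$. Starting at any point of $K$, we move straight away from the nearest site $w$ until a second site $w'$ is equally near. Then we follow the bisector of $w$ and $w'$, away from their midpoint, until we reach a Voronoi vertex. We claim that the walk never meets $U_\lambda$. By (i), the boundary of $F$ lies in $U_\lambda$, so the claim implies that the walk stays in the bounded face $F$ and ends at a Voronoi vertex $o^*\in K$.

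Suppose $z$ is the first point of the walk in $U_\lambda$. The distance to $S$ grows along the walk, so $z$ is not a site. Thus $z$ is an interior point of a segment $bc$ between two sites with $|bc|\le\lambda$. The walk arrives at $z$ from one side of the line $bc$, moving away from $w$ or from the midpoint of $ww'$. Hence a site nearest to $z$ lies strictly on that side. By (F2), this site lies in $\Lambda(bc)$, so it forms a triangle of $X_\lambda$ with $b$ and $c$. This triangle covers the walk just before $z$, a contradiction.
\end{proof}

Every triangulation of $F$ covers $o^*$. So $\lambda_F$ is the minimum length of the longest edge in a triangulation of $F$, and $\delta(o)\le\lambda_F$ for all generic $o\in F$. We call the pair of length $\lambda_F$ the \emph{bottleneck} of $F$.

\section{Finding a Shortest Triangle Around a Point}

Let $P$ be a set of $m$ sites, and let $o$ be a generic point. We first decide, for a given $\lambda>0$, whether a triangle on $P$ of length less than $\lambda$ contains $o$. Such a triangle will be called \emph{feasible}.

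We move $o$ to the origin and discard all sites $a$ with $|oa|\ge\lambda$, since they lie in no feasible triangle. Let $\theta(a)$ be the polar angle of $a$, and let $D_a$ be the open disk with center $a$ and radius $\lambda$. This disk contains $o$, so its boundary is the polar graph of a function $f_a$. By the law of cosines, $f_a(\theta)$ decreases as the angular distance between $\theta$ and $\theta(a)$ grows from $0$ to $\pi$.

Let $a^+$ be the site in $D_a$ with the largest angle in $(\theta(a),\theta(a)+\pi)$, and let $a^-$ be the site in $D_a$ with the smallest angle in $(\theta(a)-\pi,\theta(a))$, if these exist. The two pointers narrow the search down to $3m$ triangles.

\begin{lemma}\label{lem:pointers}
If there is a feasible triangle, then there is one of the form $\{x^-,x,x^+\}$, $\{x,x^+,x^{++}\}$, or $\{x,x^-,x^{--}\}$.
\end{lemma}

\begin{proof}
Let $abc$ be feasible and counterclockwise. We claim that $b$ can be replaced by $a^+$ or by $c^-$. Let $\theta(a)=0$, so that $\theta(c)\in(\pi,2\pi)$. Every site with an angle in $J=(\theta(c)-\pi,\pi)$ forms a triangle around $o$ with $a$ and $c$, and $\theta(b)\in J$. On $J$, the function $f_a$ decreases and $f_c$ increases.

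Suppose $f_a(\theta(b))\le f_c(\theta(b))$. The site $a^+$ exists, and $\theta(a^+)\in[\theta(b),\pi)\subseteq J$. Furthermore,
\[
|oa^+|<f_a(\theta(a^+))\le f_a(\theta(b))\le f_c(\theta(b))\le f_c(\theta(a^+)).
\]
Thus $a^+\in D_c$, and $aa^+c$ is feasible. If $f_a(\theta(b))>f_c(\theta(b))$, the symmetric argument shows that $ac^-c$ is feasible.

We now have a feasible counterclockwise triangle $x\,x^+y$ or $x^-x\,y$, and we apply the claim again, this time to $y$. In the first case $y$ becomes $x^{++}$ or $x^-$, and in the second case it becomes $x^+$ or $x^{--}$.
\end{proof}

To compute the pointers, we use the batching scheme of Kaplan et al.~\cite{KKMRSS}. All our disks contain $o$, so we can work with envelopes where they need three-dimensional polytopes.

\begin{lemma}\label{lem:batch}
All pointers $a^+$ and $a^-$ can be found in $O(m\log m)$ time.
\end{lemma}

\begin{proof}
We only treat $a^+$. Build a balanced binary tree on the sites, sorted by angle, and let $I_v$ be the set of sites below a node $v$. Since $b\in D_a$ if and only if $a\in D_b$, the set $I_v$ has a site in $D_a$ if and only if $a$ lies in $\bigcup_{b\in I_v}D_b$.

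This union is bounded by the upper envelope of the functions $f_b$, $b\in I_v$. Two circles meet at most twice, so the envelope has $O(|I_v|)$ breakpoints~\cite{SA}. We obtain all envelopes in $O(m\log m)$ time by merging them bottom-up. A list $L$ of sites that is sorted by angle can then be tested against the union at $v$ in $O(|L|+|I_v|)$ time, by one simultaneous scan.

The half-turn after $a$ consists of at most two intervals of the sorted order. It decomposes into the sets $I_v$ of $O(\log m)$ \emph{canonical nodes}, which lie on or next to $O(1)$ root-to-leaf paths. In a first top-down pass, we send every site along its paths. The list of a child is obtained by filtering the list of its parent, so all lists stay sorted. We test each site $a$ at its canonical nodes, and $a$ selects the last one in its half-turn where the test succeeds. If there is none, $a^+$ does not exist.

In a second top-down pass, each node merges the sites that selected it with the sites received from its parent. It tests them against the union at its later child. The sites that pass go to this child, and the others go to the earlier child. A site $a$ thus ends at the leaf $a^+$. Each site occurs in $O(\log m)$ lists, which gives the time bound.
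\end{proof}

We pass from decision to optimization in the same way as~\cite{KKMRSS}.

\begin{lemma}[Chan~{\cite[Lemma 2.1]{Chan99}}]\label{lem:chan}
Fix constants $\alpha<1$, $\eps>0$, and $k$, and a function $g$ for which $g(m)/m^\eps$ is increasing. Consider a minimization problem in which two tasks take $O(g(m))$ time on instances of size $m$: deciding whether the optimum is less than a given value, and producing $k$ instances of size at most $\lceil\alpha m\rceil$ whose smallest optimum equals the original one. Then the optimum can be found in $O(g(m))$ expected time.
\end{lemma}

\begin{theorem}\label{thm:oracle}
Given $m$ sites and a generic point $o$ in their convex hull, we can find the base of $o$ in $O(m\log m)$ expected time.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:pointers} and~\ref{lem:batch} solve the decision problem in $O(m\log m)$ time. For the smaller instances, we split the sites into four nearly equal groups and omit one group at a time. Every triangle survives in one of the four instances. (An instance with no triangle around $o$ has optimum $\infty$.) Lemma~\ref{lem:chan} now yields $\delta(o)$. This value comes from an instance of constant size, which also provides the base.
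\end{proof}

\section{Finding the Bottleneck of a Face}\label{sec:search}

Let $F$ be a bounded face of $R$, and let $P$ be the set of the $m$ sites on its boundary. We first check that all other sites can be ignored.

\begin{lemma}\label{lem:restrict}
$F$ is a face of the relative neighborhood graph of $P$, and its bottleneck is the same for $P$ and for $S$.
\end{lemma}

\begin{proof}
The edges of $F$ belong to the relative neighborhood graph of $P$. Suppose another edge $uv$ of this plane graph meets $F$. Then $uv$ lies in $F$, so it is free and not in $R$. Thus $uv$ or $vu$ has an apex $r\in S$. By Lemma~\ref{lem:apex}, the triangle $uvr$ is free. Hence $r\in P\cap\Lambda(uv)$, a contradiction. Finally, for both $P$ and $S$, the value $\lambda_F$ is the optimum over all triangulations of $F$.
\end{proof}

For the rest of the search, we assume $S=P$. The Delaunay triangles in $F$ form a triangulation of $F$. Let $T$ be its dual tree, drawn with Voronoi vertices and Voronoi edges.

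By (F2), an edge of $R$ meets the Voronoi diagram only at its midpoint, where it crosses its own dual edge. So $T$ does not meet $R$. Moreover, the dual of an edge of $R$ leads from the midpoint into each adjacent face, and there it ends at the circumcenter of the adjacent Delaunay triangle, if there is one. It follows that a Voronoi vertex lies in the same face of $R$ as its triangle. Thus $T$ lies in $F$, and the point $o^*$ from Theorem~\ref{thm:face} is a vertex of $T$.

The search rests on the fact that a path in $T$ that has crossed a clear pair from right to left cannot cross back.

\begin{lemma}\label{lem:oneway}
Let $bc$ be a clear pair. There is no arc in $T$ that meets the segment $bc$ exactly in its two endpoints and leaves $bc$ to the left at both of them.
\end{lemma}

\begin{proof}
Suppose $\gamma$ is such an arc, and let $\sigma$ be the part of $bc$ between its endpoints. Then $\gamma\cup\sigma$ is a simple closed curve. Let $Z$ be the component of its complement that is adjacent to the left side of $\sigma$. The two parts of $bc\setminus\sigma$ start in the other component and avoid $\gamma$, so $b,c\notin Z$.

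We claim that no edge of $R$ crosses $\sigma$. Otherwise, let $uv$ be the shortest such edge, with $u$ to the left of $bc$. Since $R$ avoids $\gamma$, we have $u\in Z$. If both $|ub|$ and $|uc|$ exceeded $|uv|$, then (F1) would give $|vc|<|bc|$ and $|vb|<|bc|$, and $bc$ would not be clear. So one of $b,c$ is closer to $u$ than $v$ is, and it is joined to $u$ by a walk in $R$ whose edges are all shorter than $uv$. This walk must leave $Z$ through $\sigma$, contrary to the choice of $uv$.

Since $R$ is connected and $b\notin Z$, the claim shows that $Z$ contains no site. Now take a point $x$ of $\gamma$ in the interior of a Voronoi edge, and let $w$ be the site whose cell is adjacent to $x$ on the side of $Z$. The open segment from $x$ to $w$ starts in $Z$. It lies in the interior of the cell of $w$, so it avoids $\gamma$. Hence it crosses $\sigma$ from left to right, at a point whose nearest site is $w$. By (F2), $w$ lies in the right half of $\Lambda(bc)$, a contradiction.
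\end{proof}

\begin{lemma}\label{lem:direction}
Let $o$ be a vertex of $T$, with base $pq$. If $pq$ is not clear, it is the bottleneck of $F$. If $pq$ is clear, then $o\ne o^*$, and in $O(m)$ further time we can find the first edge of the path in $T$ from $o$ to $o^*$.
\end{lemma}

\begin{proof}
Let $r$ be the apex of $pq$. By Lemma~\ref{lem:base}, the triangle $\Delta=pqr$ contains $o$. If $pq$ is not clear, it is critical. Then $\Delta$ is free and lies in $F$, and Lemma~\ref{lem:critical} gives a triangulation of $F$ with longest edge $pq$. So $\lambda_F\le|pq|=\delta(o)\le\lambda_F$.

Now let $pq$ be clear. The bottleneck is critical, so $|pq|<\lambda_F$, and hence $o^*\notin\Delta$. Let $\pi$ be the path in $T$ from $o$ to $o^*$. By general position, it crosses the sides of $\Delta$ transversally.

Suppose $\pi$ first leaves $\Delta$ through $pr$. This is a crossing from right to left, and $pr$ is clear by Lemma~\ref{lem:apex}. By Lemma~\ref{lem:oneway}, every later crossing of $\pi$ with $pr$ also goes from right to left. The number of triangles in $\cT(pr)$ that contain a generic point is the winding number of a cycle made of $pr$ and edges of $R$. Along $\pi$, this winding number changes only at crossings with $pr$, and each of them increases it by one. It is nonnegative at $o$, so it is positive at $o^*$. Thus $\delta(o^*)\le|pr|<\lambda_F$, a contradiction. The same argument applies to $rq$. Therefore $\pi$ first leaves $\Delta$ through $pq$.

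We explore $T$ from $o$, without leaving $\Delta$, until we find a path that reaches $pq$. This takes $O(m)$ time. The path has the same first edge as $\pi$. Otherwise, the path and the initial part of $\pi$ would form an arc that Lemma~\ref{lem:oneway} forbids for $pq$.
\end{proof}

We now return to the full set $S$.

\begin{theorem}\label{thm:bottlenecks}
The bottlenecks of all bounded faces of $R$ can be found in $O(n\log^2 n)$ expected time.
\end{theorem}

\begin{proof}
We compute $R$ and handle each bounded face separately, using Lemma~\ref{lem:restrict}. For a face with $m$ sites, we build $T$ in $O(m\log m)$ time and maintain a subtree that contains $o^*$. In each round, we take a centroid $o$ of the subtree, find its base with Theorem~\ref{thm:oracle}, and test in $O(m)$ time whether the base is clear. By Lemma~\ref{lem:direction}, we either have the bottleneck or can pass to a subtree of at most half the size. The face thus takes $O(m\log^2 m)$ expected time. Since $R$ is a plane graph, the face sizes add up to $O(n)$.
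\end{proof}

\section{Computing the Triangulation}

It remains to construct the sets $\cT(pq)$. Scanning for each apex could take quadratic time in total, so we use a data structure. The idea is to bound the search region by lines of fixed directions, until only one disk or one linear function depends on the exact direction of $pq$.

\begin{lemma}\label{lem:query}
After $O(n\log^3 n)$ preprocessing time, we can find the apex of any clear pair that is not in $R$ in $O(\log^3 n)$ time.
\end{lemma}

\begin{proof}
Fix a small constant $\eps>0$ and $O(1/\eps)$ rotated coordinate frames, so that every direction is within angle $\eps$ of the first axis of some frame. For a query $pq$, let $(\xi,\eta)$ be the coordinates in such a frame, and put $\varphi_1=\eta+\xi$ and $\varphi_2=\eta-\xi$.

In the analysis, we also use coordinates $(x,y)$ with $p=(0,0)$ and $q=(1,0)$. For $\eps<15^\circ$, both $\varphi_1$ and $\varphi_2$ increase with $y$, while $\varphi_1$ increases and $\varphi_2$ decreases with $x$. The halfplanes
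\[
H_1=\{\varphi_1>\varphi_1(p)\}\quad\text{and}\quad H_2=\{\varphi_2>\varphi_2(q)\}
\]
contain the left half of $\Lambda=\Lambda(pq)$. The part of $H_1\cap H_2$ below the $x$-axis is a triangle on $pq$ with base angles less than $60^\circ$. It lies in the right half of $\Lambda$, so it contains no site.

First, for $i=1,2$, we find a site $z_i\in\Lambda$ that minimizes $\varphi_i$. Let $B_p$ and $B_q$ be the open unit disks around $p$ and $q$. Let $t$ and $t'$ be the upper and lower corners of $\Lambda$, and let $\ell$ be the line through $t$ parallel to the $\eta$-axis.

The closures of the crescents $B_q\setminus B_p$ and $B_p\setminus B_q$ lie on opposite sides of the line $tt'$ and touch it only at $t$ and $t'$. At $t$, their boundary arcs make angles of $60^\circ$ with this line. The corner $t'$ is bounded away from $H_1$ and $H_2$. Hence, if $\eps$ is small enough, the line $\ell$ separates the two crescents within $H_i$. Writing $\ell^-$ and $\ell^+$ for the closed halfplanes to the left and to the right of $\ell$, we get
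\[
\Lambda\cap H_i=(B_q\cap\ell^-\cap H_i)\cup(B_p\cap\ell^+\cap H_i).
\]
We store the sites in a two-level range tree~\cite{BCKO}, ordered first by $\varphi_i$ and then by $\xi$. Each second-level node has a Voronoi diagram with a point location structure. For a first-level node, we can then test in $O(\log^2 n)$ time whether it has a site in $B_q\cap\ell^-$ or in $B_p\cap\ell^+$. We test the $O(\log n)$ canonical nodes for $H_i$ and descend from the first successful one. This gives $z_i$ in $O(\log^3 n)$ time.

Second, we consider the wedge
\[
W=\{\varphi_1\ge\varphi_1(z_1)\}\cap\{\varphi_2\ge\varphi_2(z_2)\}\subseteq H_1\cap H_2.
\]
It contains all sites of $\Lambda$. We find a site $z\in W$ with minimum $y$-coordinate. This takes $O(\log^3 n)$ time in a range tree on $(\varphi_1,\varphi_2)$ that stores a convex hull at each second-level node.

We claim that $z\in\Lambda$, so that $z$ is the apex. As $z\in H_1\cap H_2$, it lies above the $x$-axis. It is no higher than $z_1$ and $z_2$, so the inequalities that define $W$ imply $x(z_1)\le x(z)\le x(z_2)$. Thus $z$ lies in the convex hull of $z_1$, $z_2$, and their vertical projections onto $pq$. This hull is contained in $\Lambda$.

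The second-level sets of all trees have total size $O(n\log^2 n)$, which gives the preprocessing time.
\end{proof}

\begin{theorem}
For $n$ sites in general position, a minmax length triangulation can be computed in $O(n\log^3 n)$ expected time. The length of its longest edge can be computed in $O(n\log^2 n)$ expected time.
\end{theorem}

\begin{proof}
Let $\lambda^*$ be the maximum of the lengths of the convex hull edges and of the values $\lambda_F$. We can find $\lambda^*$ in $O(n\log^2 n)$ expected time by Theorem~\ref{thm:bottlenecks}. Every triangulation of $S$ contains the hull edges and covers the point $o^*$ of each bounded face. By Theorem~\ref{thm:face}(ii), it has an edge of length at least $\lambda^*$.

We now construct a triangulation that attains this bound. Direct the hull edges counterclockwise, so that they are clear and free. Since $R$ is connected, it divides the convex hull into its bounded faces and the pockets of the hull edges that are not in $R$. We triangulate each pocket by Lemma~\ref{lem:pocket}, and each bounded face by applying Lemma~\ref{lem:critical} to its bottleneck. Every triangle has length at most $\lambda^*$.

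The two apices of a bottleneck lie on the boundary of its face, so a scan of that boundary finds them. Each of the $O(n)$ other triangles needs one query from Lemma~\ref{lem:query}.
\end{proof}

\section{Computing the Persistence Barcode}

The barcode can be read off from $R$ and the values $\lambda_F$. This connection was observed by Cl\'emot et al.~\cite{CDT}, and we include the short argument. Homology is taken over any fixed field.

Let $G$ be the dual graph of $R$. We give the vertex for a bounded face $F$ the value $\lambda_F$, the vertex for the outer face the value $\infty$, and the dual of an edge $e$ the value $|e|$. By Theorem~\ref{thm:face}(i), every edge has a smaller value than its endpoints. So the vertices and edges with values greater than $\lambda$ form a subgraph $G_\lambda$.

\begin{lemma}\label{lem:dual}
$H_1(X_\lambda)$ is isomorphic to the space of functions on the vertices of $G_\lambda$ that are constant on each component and vanish at the outer face. For $\lambda\le\lambda'$, the map $H_1(X_\lambda)\to H_1(X_{\lambda'})$ corresponds to restriction.
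\end{lemma}

\begin{proof}
An edge of $X_\lambda$ that is not in $R$ is the longest side of a triangle of $X_\lambda$. By induction on the length, every class in $H_1(X_\lambda)$ is represented by a cycle in $R$ with edges of length at most $\lambda$.

Each cycle in $R$ has a unique representation $\zeta=\sum_F a_F\zeta_F$, where the sum is over the bounded faces. We set $a=0$ at the outer face. Then $\zeta$ lies in $X_\lambda$ if and only if $a$ agrees at the two ends of every edge of $G_\lambda$.

If $a_F=0$ for all faces with $\lambda_F>\lambda$, then $\zeta$ is a boundary in $X_\lambda$, by Theorem~\ref{thm:face}(i). Otherwise, by Theorem~\ref{thm:face}(ii), $\zeta$ has nonzero winding number around a point that lies in no triangle of $X_\lambda$, so it is not a boundary. Hence restricting $a$ to $G_\lambda$ defines an injective map on $H_1(X_\lambda)$. The map is surjective, since we can extend a function by zero. It clearly commutes with increasing $\lambda$.
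\end{proof}

\begin{theorem}
For $n$ sites in general position in the plane, the degree-one persistence barcode of the Rips filtration can be computed in $O(n\log^2 n)$ expected time.
\end{theorem}

\begin{proof}
We compute $G$ with Theorem~\ref{thm:bottlenecks}. By Lemma~\ref{lem:dual}, the barcode is given by the elder rule~\cite{EH} for the components of $G_\lambda$ as $\lambda$ decreases. We insert the edges of $G$ by decreasing value into a union-find structure, storing the largest vertex value of each component. When the dual of an edge $e$ joins two components with values $\mu\le\mu'$, we report the interval $[\,|e|,\mu)$. This takes $O(n\log n)$ additional time.
\end{proof}

\section{Conclusion}

Minmax length triangulations and planar Rips barcodes can both be computed in near-linear time, through a search for short triangles in a disk graph that is never built. We do not know whether $O(n\log n)$ time is possible. One obstacle is that each round of our search uses all sites of the face. Randomization enters only through Lemma~\ref{lem:chan}, and a deterministic algorithm with the same bounds would be of interest. Finally, the algorithm of Edelsbrunner and Tan extends to arbitrary norms, and it is natural to ask whether ours does too.

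\begin{thebibliography}{99}

\bibitem{BCKO}
M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}. Springer, third edition, 2008.

\bibitem{CSEG}
E.~W. Chambers, V.~de Silva, J.~Erickson, and R.~Ghrist.
Vietoris--Rips complexes of planar point sets.
\emph{Discrete Comput. Geom.}, 44(1):75--90, 2010.

\bibitem{CEW}
E.~W. Chambers, J.~Erickson, and P.~Worah.
Testing contractibility in planar Rips complexes.
In \emph{Proc. 24th SoCG}, 2008.

\bibitem{Chan99}
T.~M. Chan.
Geometric applications of a randomized optimization technique.
\emph{Discrete Comput. Geom.}, 22(4):547--567, 1999.

\bibitem{Chan23}
T.~M. Chan.
Finding triangles and other small subgraphs in geometric intersection graphs.
In \emph{Proc. 34th SODA}, 2023. arXiv:2211.05345.

\bibitem{CDT}
M.~Cl\'emot, J.~Digne, and J.~Tierny.
Topological autoencoders++: Fast and accurate cycle-aware dimensionality reduction.
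arXiv preprint, 2025.

\bibitem{EH}
H.~Edelsbrunner and J.~Harer.
\emph{Computational Topology: An Introduction}. AMS, 2010.

\bibitem{ET}
H.~Edelsbrunner and T.~S. Tan.
A quadratic time algorithm for the minmax length triangulation.
\emph{SIAM J. Comput.}, 22(3):527--551, 1993. Preliminary version in FOCS 1991.

\bibitem{FHHST}
S.~P. Fekete, W.~Hellmann, M.~Hemmer, A.~Schmidt, and J.~Troegel.
Computing MaxMin edge length triangulations.
\emph{J. Comput. Geom.}, 9(1), 2018.

\bibitem{GJ}
J.~Giesen and M.~John.
The flow complex: A data structure for geometric modeling.
\emph{Comput. Geom.}, 39(3):178--190, 2008.

\bibitem{KKMRSS}
H.~Kaplan, K.~Klost, W.~Mulzer, L.~Roditty, P.~Seiferth, and M.~Sharir.
Triangles and girth in disk graphs and transmission graphs.
In \emph{Proc. 27th ESA}, 2019. arXiv:1907.01980.

\bibitem{KMRT}
M.~A. Koyama, F.~M\'emoli, V.~Robins, and K.~Turner.
Faster computation of degree-1 persistent homology using the reduced Vietoris--Rips filtration.
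arXiv preprint, 2023.

\bibitem{MR}
W.~Mulzer and G.~Rote.
Minimum-weight triangulation is NP-hard.
\emph{J. ACM}, 55(2):11:1--11:29, 2008.

\bibitem{SA}
M.~Sharir and P.~K. Agarwal.
\emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.

\bibitem{Sheehy}
D.~R. Sheehy.
Linear-size approximations to the Vietoris--Rips filtration.
\emph{Discrete Comput. Geom.}, 49(4):778--796, 2013.

\bibitem{Supowit}
K.~J. Supowit.
The relative neighborhood graph, with an application to minimum spanning trees.
\emph{J. ACM}, 30(3):428--448, 1983.

\bibitem{Toussaint}
G.~T. Toussaint.
The relative neighbourhood graph of a finite planar set.
\emph{Pattern Recognition}, 12(4):261--268, 1980.

\end{thebibliography}
\end{document}
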